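# Conductive transmission eigenfunctions vanish at corners: a proof by one positive test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao, Fei and Liu proved that conductive transmission eigenfunctions vanish at convex planar, conic and cuboid corners, under a Hölder or a Herglotz approximation hypothesis. We give a one-page proof that treats all these cases at once, under weaker assumptions. It tests Green's identity against the Poisson kernel of a half-space. The same test function gives their results for the non-conductive problem. A separate argument shows that in the conductive case the regularity hypothesis on the eigenfunction can be dropped altogether.

## 1. Introduction

### Setting

Let $n\in\{2,3\}$. Let $K\subset\mathbb R^n$ be a nonempty open convex cone with vertex $0$ that is neither a half-space nor $\mathbb R^n$. Put $D_r=K\cap B_r$ and $\Gamma_r=\partial K\cap B_r$. Fix $h>0$ and write $D=D_h$, $\Gamma=\Gamma_h$. The domain $D$ is bounded and convex, hence Lipschitz. Its outer normal is $\nu$, and integrals over $\Gamma$ use surface measure $\sigma$.

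Let $k>0$, and let $q\in L^\infty(D)$ and $\eta\in L^\infty(\Gamma)$ be complex valued. Throughout, $v,w\in H^1(D)$ satisfy

$$
\begin{gathered}
\Delta w+k^2qw=0,\qquad \Delta v+k^2v=0\quad\text{in }D,\\
w=v,\qquad \partial_\nu w=\partial_\nu v+\eta v\quad\text{on }\Gamma .
\end{gathered}\tag{1}
$$

A pair of full-data or partial-data conductive transmission eigenfunctions satisfies (1) near any corner of this shape at which the transmission conditions hold.

Put $u=w-v$ and $f=\Delta u=k^2(v-qw)$. The boundary conditions have their usual weak meaning: $u$ has zero trace on $\Gamma$, and

$$
\int_\Gamma \eta v\,\varphi=\int_D(\nabla u\cdot\nabla\varphi+f\varphi)
\tag{2}
$$

for all $\varphi\in H^1(D)$ that vanish near $\partial B_h$.

We say that $v$ *vanishes in the mean* at $0$ if $|D_r|^{-1}\int_{D_r}|v|\to0$ as $r\to0$. The *Herglotz condition* is the following.

> **(H)** There are $\beta,\gamma>0$ and functions $v_j(x)=\int_{\mathbb S^{n-1}}e^{ik\xi\cdot x}g_j(\xi)\,d\xi$ such that $\|v-v_j\|_{H^1(D)}\le Cj^{-\beta}$ and $\|g_j\|_{L^2(\mathbb S^{n-1})}\le Cj^{\gamma}$ for all $j\ge1$.

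### Previous results

For $\eta=0$, vanishing at corners was discovered by Blåsten and Liu [BL], following the corner scattering theorem of Blåsten, Päivärinta and Sylvester [BPS]. Blåsten [B] gave a local proof.

The conductive problem was treated by Diao, Cao and Liu [DCL] and by Deng, Duan and Liu [DDL]. They consider planar corners (including reentrant ones, which we do not treat) and three-dimensional edges. Their Herglotz-type theorems assume that $qw$ is Hölder continuous.

Diao, Fei and Liu [DFL] removed that assumption and treated three-dimensional vertices. Their main result is as follows. Suppose that $q\in H^2(D)$, $\eta\in C^\alpha(\overline\Gamma)$ with $0<\alpha<1$, and $\eta(0)\ne0$. Then $v$ vanishes in the mean at $0$ in each of these cases.

| Theorem in [DFL] | Cone $K$ | Hypothesis on $v$ |
|---|---|---|
| 3.1 | sector of angle less than $\pi$ | (H) with $\gamma<\alpha\beta$ |
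| 4.1 | circular cone | (H) with $\gamma<\frac{10}{11}\min(\alpha,\frac12)\beta$ |
| 3.2, 4.2, 4.3 | sector, circular cone, octant | $v\in C^\alpha(\overline D)$ |

All three papers on the conductive problem use complex geometrical optics (CGO) solutions. They split Green's identity into many terms, estimate each in a large parameter, and check for each shape that a leading oscillatory integral is nonzero. In [DFL] the CGO solutions also have a remainder, which is controlled by $L^p$ estimates. I know of no simpler proof in the literature.

There is related recent work for $\eta=0$ in the plane. Ruff and Xiao [RX] use CGO solutions for bounded potentials. Blåsten and Pohjola [BP] use corner singularity theory to show that the averages of $H^1$ eigenfunctions tend to zero at convex corners, when $q$ is positive and $C^1$ and $q(0)\neq1$. Other approaches to corner scattering use corner asymptotics [EH] or free boundary theory [CV, SS, KSS].

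### What is new

The main contribution is the short proof, in Section 2, of the following theorem. It contains every case in the table.

**Theorem 1.** *Let $\eta$ be continuous at $0$ with $\eta(0)\neq0$. If $v\in C(\overline D)$, or if* (H) *holds, then $v(x)\to0$ as $x\to0$. In particular, $v$ vanishes in the mean at $0$.*

Here $q$ is only bounded, $\beta$ and $\gamma$ are unrelated, and $K$ is any cone as above. The proof needs no CGO solutions and no asymptotic expansions. Since the test function is positive, no cancellation has to be excluded, and so no computation depends on the shape of $K$.

Half-spaces must be excluded. On $\{x_n>0\}$, with $q=1$ and $\eta$ constant, the pair $v=\cos kx_n$, $w=v-(\eta/k)\sin kx_n$ solves (1) and has $v(0)=1$.

We also prove two supplements, neither of which is used for Theorem 1. The first contains the remaining vanishing results of [DFL], namely Corollaries 3.3, 4.4 and 4.5, because $H^2(D)\subset C^{1/2}(\overline D)$.

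**Theorem 2.** *Let $\eta=0$, and let $q$ be Hölder continuous on $\overline D$ with $q(0)\ne1$. If $v$ is Hölder continuous on $\overline D$, or if* (H) *holds, then $v(x)\to0$ as $x\to0$.*

The second shows that the last column of the table can be deleted. To my knowledge it is new. Call $K$ *pointed* if, after a rotation, $x_n\ge c|x|$ on $K$ for some $c>0$. All cones in [DFL] are pointed.

**Theorem 3.** *Let $K$ be pointed and let $\operatorname{ess\,inf}_\Gamma|\eta|>0$. Then for every $H^1$ solution of* (1)*, both $v$ and $w$ vanish in the mean at $0$.*

### Tools and credit

Besides Green's formula and Fatou's lemma, Theorem 1 uses two textbook facts about bounded Lipschitz domains in dimension $n\le3$ [AF, Theorems 4.12 and 5.2]. The first is the Sobolev embedding: $H^1\subset L^6$ and $H^2\subset C^{1/2}(\overline D)$. The second is the interpolation inequality

$$
\|U\|_{H^s}\le C\,\|U\|_{L^2}^{1-s/m}\,\|U\|_{H^m}^{s/m}\qquad(0<s<m\text{ integers}).\tag{3}
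$$

The underlying ideas are classical. Moving the pole of a singular solution towards the boundary is a device of Isakov [I] and Alessandrini [A]. In the plane, our weight $x_2/|x|^2$ is the one in Carleman's formula. The phenomenon it detects is the failure of Hopf's boundary lemma at a convex corner; see [AN]. Step 3 below is Bernstein's dyadic argument from approximation theory. Section 4 uses Kato's inequality [K] up to the boundary, in the spirit of [BrP], and we prove the form we need.

## 2. Proof of Theorem 1

**Step 1. The test function.** By convexity we may rotate so that $K\subset\{x_n>0\}$. The function

$$P(x)=\frac{x_n}{|x|^n}$$

is harmonic away from $0$ and nonnegative on $\overline K\setminus\{0\}$. Since $K$ is not a half-space, $\partial K$ meets $\{x_n>0\}$, where $P>0$. The measure $P\,d\sigma$ on $\partial K$ is invariant under dilations, so all shells $\Gamma_r\setminus\Gamma_{r/2}$ have the same positive mass. Hence $\int_{\Gamma_r}P=\infty$ for every $r>0$.

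Take any $\chi\in C_c^\infty(B_h)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put

$$\varphi_t(x)=\chi(x)\,P(x+te_n),\qquad 0<t\le1 .$$

On $\overline D$ we have $|x+te_n|\ge\max(|x|,t)$. So $\varphi_t$ is smooth there, and

$$
0\le\varphi_t\le|x|^{1-n},\qquad |\Delta\varphi_t|\le C,\qquad \lim_{t\to0}\int_\Gamma\varphi_t=\infty .\tag{4}
$$

The constant $C$ is independent of $t$ because $\Delta\varphi_t=0$ on the neighbourhood of $0$ where $\chi=1$. The limit follows from Fatou's lemma.

**Step 2. Continuous $v$.** Insert $\varphi_t$ into (2) and integrate by parts, using $u=0$ on $\Gamma$:

$$
\Big|\int_\Gamma\eta v\,\varphi_t\Big|=\Big|\int_D(f\varphi_t-u\,\Delta\varphi_t)\Big|
\le\int_D\big(|f|\,|x|^{1-n}+C|u|\big)=:M.\tag{5}
$$

Here $M<\infty$, since $f=k^2(v-qw)\in L^6(D)$ and $|x|^{1-n}\in L^{6/5}(D)$.

Suppose that $v\in C(\overline D)$ and $v(0)\ne0$. Multiply $(v,w)$ by a constant so that $\eta(0)v(0)=1$. Choose $\chi$ with support so small that $\operatorname{Re}(\eta v)\ge\frac12$ on $\Gamma\cap\operatorname{supp}\chi$. Then (5) gives $\int_\Gamma\varphi_t\le2M$ for all $t$, which contradicts (4). So $v(0)=0$.

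**Step 3. Condition (H) implies continuity.** Differentiating under the integral sign gives $\|v_j\|_{H^m(D)}\le C_mj^\gamma$ for every $m$. Also $\|v_{2j}-v_j\|_{L^2(D)}\le Cj^{-\beta}$. By (3),

$$\|v_{2j}-v_j\|_{H^s(D)}\le C_{s,m}\,j^{-\beta+(\beta+\gamma)s/m}.$$

Given $s$, choose $m$ so large that the exponent is negative, and sum over $j=1,2,4,\dots$. The sequence $v_{2^l}$ then converges in $H^s(D)$, and its limit is $v$. Taking $s=2$ gives $v\in C(\overline D)$, so Step 2 applies. ∎

**Remark.** Since $s$ is arbitrary, (H) implies $v\in C^\infty(\overline D)$. In [DFL], condition (H) is described as weaker than Hölder continuity. Step 3 shows that it in fact implies Hölder continuity. Eigenfunctions with no extra regularity are covered by Theorem 3.

## 3. The case $\eta=0$: proof of Theorem 2

By Step 3 we may assume that $v$ is Hölder continuous.

Extend $u$ by zero to $B_h$. The extension lies in $H^1(B_h)$, and by (2) its Laplacian is $f\mathbf 1_D\in L^2$. By interior regularity it lies in $H^2_{\rm loc}(B_h)\subset C^{1/2}_{\rm loc}(B_h)$. It vanishes for $x_n<0$, so $u(0)=0$.

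Put $f_0=k^2(1-q(0))v(0)$. Since $f=k^2(1-q)v-k^2qu$, there is $\alpha>0$ such that

$$|f-f_0|\le C|x|^\alpha\quad\text{on }D\cap\operatorname{supp}\chi .$$

Fix $a\in K$ and write $\partial_a=a\cdot\nabla$. The divergence theorem, together with (2) for $\varphi=\partial_a\varphi_t$, gives

$$
f_0\int_\Gamma(a\cdot\nu)\varphi_t=f_0\int_D\partial_a\varphi_t
=\int_D\big(u\,\partial_a\Delta\varphi_t-(f-f_0)\,\partial_a\varphi_t\big).
$$

As in (4), we have $|\partial_a\varphi_t|\le C|x|^{-n}$ and $|\partial_a\Delta\varphi_t|\le C$. So the right side is bounded as $t\to0$.

At almost every point of $\Gamma$, convexity gives $K\subset\{y:y\cdot\nu<0\}$, and hence $a\cdot\nu\le-\operatorname{dist}(a,\partial K)<0$. By (4), $\int_\Gamma(a\cdot\nu)\varphi_t\to-\infty$. Therefore $f_0=0$, and so $v(0)=0$. ∎

## 4. No regularity hypothesis: proof of Theorem 3

Rotate so that $x_n\ge c|x|$ on $K$, and keep $\chi$, $\varphi_t$ and $M$ from (4) and (5). We first move the absolute value in (5) inside the integral. We then pass from $\Gamma$ to the interior with a superharmonic weight.

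For $U\in H^1(D)$ and $\delta>0$, put $N=(|U|^2+\delta^2)^{1/2}$. Then $\overline U/N\in H^1(D)$ and $\nabla N=\operatorname{Re}(\overline U\nabla U)/N$, so $|\nabla N|\le|\nabla U|$. For Lipschitz $\varphi\ge0$ we obtain Kato's inequality in the form

$$
\operatorname{Re}\Big(\nabla U\cdot\nabla\frac{\varphi\overline U}{N}\Big)
=\nabla N\cdot\nabla\varphi+\varphi\,\frac{|\nabla U|^2-|\nabla N|^2}{N}
\ \ge\ \nabla N\cdot\nabla\varphi .\tag{6}
$$

**Step A. A boundary estimate.** We show that

$$\int_\Gamma|v|\,|x|^{1-n}<\infty.\tag{7}$$

Fix $t$ and a complex-valued $\zeta\in C_c^\infty(\mathbb R^n)$. Take $U=u-\delta\zeta$ and $\Phi=\varphi_t\overline U/N$. By (6), (2) and Green's formula for $\zeta$,

$$
\int_D\nabla N\cdot\nabla\varphi_t\le
\operatorname{Re}\int_\Gamma(\eta v-\delta\,\partial_\nu\zeta)\Phi-\operatorname{Re}\int_D(f-\delta\Delta\zeta)\Phi .
$$

We have $N=|u|+O(\delta)$ uniformly in $D$, and $N=O(\delta)$ on $\Gamma$. After integration by parts, the left side therefore tends to $-\int_D|u|\Delta\varphi_t$ as $\delta\to0$.

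On the right side, $|\Phi|\le\varphi_t$, and $\Phi=-\varphi_t\overline\zeta/\sqrt{1+|\zeta|^2}$ on $\Gamma$. Letting $\delta\to0$ gives

$$
\operatorname{Re}\int_\Gamma\frac{\eta v\,\overline\zeta}{\sqrt{1+|\zeta|^2}}\,\varphi_t
\le\int_D\big(|f|\varphi_t+|u|\Delta\varphi_t\big)\le M .
$$

Smooth functions are dense in $L^2(\Gamma)$, so for each $\lambda>0$ we may let $\zeta\to\lambda\eta v$ almost everywhere on $\Gamma$. We then let $\lambda\to\infty$. Dominated convergence gives $\int_\Gamma|\eta v|\varphi_t\le M$, and Fatou's lemma gives $\int_\Gamma|\eta v|\chi P\le M$. Since $P\ge c|x|^{1-n}$, $|\eta|$ is bounded below and $v\in L^1(\Gamma)$, this proves (7).

**Step B. A superharmonic weight.** Let $d(x)=\operatorname{dist}(x,\partial K)$, so that $d\le|x|$. For $0<r<h$ define on $\overline K$

$$
\psi=\min\Big\{\frac{r^{2-n}d}{r+d},\ \frac{r\,d}{|x|^n}\Big\},\qquad
\mu_r=\frac{r}{\max(r,|x|)^n},
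$$

with $\psi(0)=0$. The minimum equals the first entry for $|x|\le r$ and the second for $|x|\ge2r$. Hence $\psi$ is Lipschitz, vanishes on $\partial K$, and satisfies

$$0\le\psi\le|x|\,\mu_r,\qquad|\nabla\psi|\le8\mu_r .$$

By convexity, $d$ is the minimum of the linear forms $\ell$ that are positive on $K$ and have $|\nabla\ell|=1$. Both entries increase with $d$, so $\psi$ is the infimum over these $\ell$ of the functions

$$\frac{r^{2-n}\ell}{r+\ell}\qquad\text{and}\qquad\frac{r\,\ell}{|x|^n}.$$

The second is harmonic. The first has Laplacian $-2r^{3-n}(r+\ell)^{-3}$, which is negative in $K$ and at most $-\frac14r^{-n}$ in $D_r$.

A continuous infimum of superharmonic functions is superharmonic, by the mean value inequality. Thus $\psi$ is superharmonic in $K$, and $\psi+|x|^2/(8nr^n)$ is superharmonic in $D_r$. It follows that $-\Delta\psi\ge\frac14r^{-n}\mathbf 1_{D_r}$ as measures in $K$.

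We claim that for every nonnegative $Z\in H^1(D)$ vanishing near $\partial B_h$,

$$
\frac1{4r^n}\int_{D_r}Z\le\int_D\nabla\psi\cdot\nabla Z+8\int_\Gamma\mu_rZ.\tag{8}
$$

To see this, take $0\le\theta\in C_c^\infty(K)$ with $\int\theta=1$, and write $F^\varepsilon(x)=\int F(x+\varepsilon y)\theta(y)\,dy$. Since $\overline K+K\subset K$, the function $\psi^\varepsilon$ is smooth near $\overline D$. There it satisfies

$$-\Delta\psi^\varepsilon\ge\tfrac14r^{-n}(\mathbf 1_{D_r})^\varepsilon,\qquad|\nabla\psi^\varepsilon|\le8\mu_r^\varepsilon .$$

Apply Green's formula to $\psi^\varepsilon$ and $Z$, and let $\varepsilon\to0$. Then $\nabla\psi^\varepsilon\to\nabla\psi$ and $(\mathbf 1_{D_r})^\varepsilon\to\mathbf 1_{D_r}$ in $L^2(D)$, and $\mu_r^\varepsilon\to\mu_r$ uniformly. This gives (8).

**Step C. Conclusion.** Let $U$ be $v$ or $w$, and put $z=|U|$. Then $|\Delta U|\le Cz$ in $D$ and $z=|v|$ on $\Gamma$. Integrate (6) with $\varphi=\chi\psi$, which vanishes on $\partial D$. As $\delta\to0$ we have $\nabla N\to\nabla z$ in $L^2(D)$, so

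$$\int_D\nabla z\cdot\nabla(\chi\psi)\le\int_D|\Delta U|\,\chi\psi\le C\int_D z\,\mu_r .$$

Moreover,

$$\nabla\psi\cdot\nabla(\chi z)=\nabla z\cdot\nabla(\chi\psi)+\nabla\chi\cdot(z\nabla\psi-\psi\nabla z).$$

The last term has integral $O(r)$, because $\mu_r\le Cr$ on $\operatorname{supp}\nabla\chi$. Now take $Z=\chi z$ in (8), with $r$ so small that $\chi=1$ on $B_r$. We get

$$
\frac1{r^n}\int_{D_r}z\le C\Big(\int_Dz\,\mu_r+\int_\Gamma|v|\,\mu_r+r\Big),
$$

with $C$ independent of $r$.

Finally, $\mu_r\le|x|^{1-n}$, and $\mu_r(x)\to0$ as $r\to0$ for each $x\ne0$. The function $z|x|^{1-n}$ is integrable on $D$ because $z\in L^6$. The function $|v||x|^{1-n}$ is integrable on $\Gamma$ by (7). By dominated convergence, the right side tends to $0$. Since $|D_r|$ is a constant multiple of $r^n$, the theorem follows. ∎
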